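\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sff}{\mathrm{II}}
\newcommand{\p}{\partial}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\textbf{Remark}}
\newtheorem{exe}[theorem]{\textbf{Example}}
\numberwithin{equation}{section}

\title[Instability beyond convexity and nonnegative Ricci curvature]
{On the instability of solutions of semilinear Robin problems beyond convexity and nonnegative Ricci curvature}
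\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bandle, Mastrolia, Monticelli and Punzo proved an instability criterion for semilinear Robin problems under sign conditions on the Ricci curvature and on the second fundamental form of the boundary. We prove a criterion which contains theirs and allows both sign conditions to fail, by amounts independent of the nonlinearity. It applies to all M\"obius images of convex domains when the Robin parameter is nonnegative. It also applies, without symmetry assumptions, to manifolds of curvature at least $-1$ with sufficiently convex boundary; the convexity threshold is optimal if the dimension is at least four and the Robin parameter is at least one. For the Neumann problem we obtain the theorem of Casten, Holland and Matano on M\"obius images of convex domains and, again with the optimal threshold, on horoconvex domains of hyperbolic space.
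\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian manifold of dimension $m\geq2$, and let $\Omega\subset M$ be a smooth, connected, relatively compact domain with nonempty boundary and outer unit normal $\nu$. The subject of this paper is the problem
\begin{equation}\label{P}
\Delta u+f(u)=0\ \text{ in }\Omega,\qquad \p_\nu u+\alpha u=0\ \text{ on }\p\Omega,
\end{equation}
with $f\in C^1(\R)$ and $\alpha\in\R$. Solutions are always of class $C^3(\overline\Omega)$. They are the equilibria of $u_t=\Delta u+f(u)$ under the same boundary condition, and the stable nonconstant ones are known as \emph{patterns}.

Stability is read off from the second variation of the energy,
\begin{equation}\label{Q}
Q(\phi)=\int_\Omega\big(|\nabla\phi|^2-f'(u)\phi^2\big)\,d\mu+\int_{\p\Omega}\alpha\phi^2\,d\sigma,
\qquad \lambda_1=\min_{\phi\in H^1(\Omega)\setminus\{0\}}\frac{Q(\phi)}{\int_\Omega\phi^2\,d\mu}.
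\end{equation}
We call $u$ \emph{unstable} if $\lambda_1<0$, \emph{stable} if $\lambda_1\geq0$, and \emph{asymptotically stable} if $\lambda_1>0$.

For $\alpha=0$, Casten and Holland \cite{CH} and Matano \cite{M} showed that convex domains of $\R^m$ carry no patterns. The same is true for convex boundaries in manifolds with $\Ric\geq0$, see \cite{J}, \cite{BPT}. The Robin problem was treated by Bandle, Mastrolia, Monticelli and Punzo \cite{BMMP}. Denote by $\kappa_i$ the principal curvatures of $\p\Omega$, positive for a Euclidean ball, and put
\[
H=-\frac1{m-1}\sum_i\kappa_i,\qquad \cB(u)=\alpha^3u^2+\alpha uf(u)+(m-1)\alpha^2Hu^2 .
\]
Their main result \cite[Theorem 4.4]{BMMP} says that $\int_{\p\Omega}\cB(u)\,d\sigma<0$ forces instability, provided that
\begin{equation}\label{old}
\Ric\geq0\ \text{ in }\Omega,\qquad \kappa_i+\alpha\geq0\ \text{ on }\p\Omega .
\end{equation}
Dipierro, Pinamonti and Valdinoci extended it to nonlinear boundary conditions and refined the borderline case \cite{DPV1}; see also \cite{DPV2} for quasilinear equations. The two sign conditions are kept in \cite{DPV1}. The results known to us that go beyond \eqref{old} use either a symmetry of the domain, as in \cite{M}, \cite{BPT} and \cite[Sections 5, 6]{BMMP}, or restrictions on the size or the structure of $f$, as in \cite{N}, \cite{CCM}. Some geometric hypothesis is necessary, since patterns occur even in star-shaped domains \cite{KS}.

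We show that neither inequality in \eqref{old} is necessary. In our main result, Theorem \ref{main}, they are replaced by inequalities involving a weight $\rho$ and a vector field $Z$ which we are free to choose. The choice $\rho=1$, $Z=0$ gives back \eqref{old}. Other choices give the first two statements below, and a separate argument gives the third. All three hold for every $f$.

\begin{itemize}
\item[(A)] Let the sectional curvature be at least $-1$ and let $\min\{\kappa_i,\kappa_i+\alpha\}\geq5/4$. Then every nonconstant solution with $\int_{\p\Omega}\cB(u)\,d\sigma\leq0$ is unstable. If $m\geq4$, the constant $5/4$ can be lowered to $2/\sqrt3$. If $m\geq4$ and $\alpha\geq1$, it can be lowered to $1$, and this is optimal (Corollary \ref{constants}, Theorem \ref{neck}).
\item[(B)] In $\R^m$ it is enough that $\kappa_i+\alpha\geq 2(x-x_0)\cdot\nu/|x-x_0|^2$ for some $x_0\notin\overline\Omega$, if $\cB(u)$ is integrated against $|x-x_0|^2$. In particular the Neumann problem has no patterns in any M\"obius image of a convex domain, although such a domain need not be star-shaped (Theorem \ref{flat}, Corollary \ref{moebius}).
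\item[(C)] The Neumann problem has no patterns in horoconvex domains of $\mathbb H^m$, that is when $\kappa_i\geq1$. This is false under the condition $\kappa_i\geq1-\varepsilon$, for every $\varepsilon>0$ (Theorems \ref{horo} and \ref{dumbbell}).
\end{itemize}
In the remaining cases of (A) we do not determine the best constant. For $\alpha\ge 0$ it lies between $1$ and the value stated.

We test stability with $\sqrt\rho\,|\nabla u|$, following Sternberg and Zumbrun \cite{SZ}; the resulting inequality on manifolds with boundary is in \cite{DPV1}. It contains the nonnegative term $|\Hess u|^2-|\nabla|\nabla u||^2$, which is discarded in the proofs of the criteria in \cite{BMMP} and \cite{DPV1}. The new step is Theorem \ref{decomp}. It trades this term for a correction of the Ricci tensor and a divergence, and the flux of the latter produces no new term containing $f$. The computation is related to the weighted Reilly formula of Qiu and Xia \cite{QX}. Functions of the distance from the boundary were combined with that formula and with comparison geometry by Xia and Xiong \cite{XX}, for the Steklov problem.

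Section \ref{plane} explains the mechanism for planar domains. Section \ref{tools} contains the geometric tools and Section \ref{general} the general criterion. Negative curvature is the topic of Section \ref{negative}, and the three model spaces are discussed in Section \ref{examples}.

\section{Planar domains}\label{plane}

In the plane a direct computation already goes past \eqref{old}. Let $\Omega\subset\R^2$ with $0\notin\overline\Omega$, and let $s$ be the arc length and $\kappa$ the curvature of $\p\Omega$. Instead of the partial derivatives of $u$ we use
\[
v_1=x\cdot\nabla u,\qquad v_2=x_1u_{x_2}-x_2u_{x_1}.
\]
The first of these test functions, together with a Pohozaev identity, is familiar from the regularity theory of stable solutions \cite{CFRS}. We have
\[
v_1^2+v_2^2=|x|^2|\nabla u|^2,\qquad \Delta v_1+f'(u)v_1=2\Delta u,\qquad \Delta v_2+f'(u)v_2=0,
\]
and therefore
\[
Q(v_1)+Q(v_2)=-2\int_\Omega v_1\Delta u\,dx+\oint_{\p\Omega}\Big[(x\cdot\nu)|\nabla u|^2+|x|^2\Big(\tfrac12\p_\nu|\nabla u|^2+\alpha|\nabla u|^2\Big)\Big]ds .
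\]
Since $2v_1\Delta u=\diver(2v_1\nabla u-|\nabla u|^2x)$, the first term equals
\[
\oint_{\p\Omega}\Big[(x\cdot\nu)\big(u_s^2-(\p_\nu u)^2\big)+\alpha(|x|^2)_s\,uu_s\Big]ds .
\]
By \eqref{bdry} below, $\frac12\p_\nu|\nabla u|^2+\alpha|\nabla u|^2=-\kappa u_s^2+\alpha uu_{ss}+\cB(u)$. When $\alpha|x|^2uu_{ss}$ is integrated by parts, the terms containing $uu_s$ cancel. What remains is
\[
\lambda_1\int_\Omega|x|^2|\nabla u|^2\,dx\leq\oint_{\p\Omega}|x|^2\Big[\cB(u)-\Big(\alpha+\kappa-\frac{2x\cdot\nu}{|x|^2}\Big)u_s^2\Big]ds .
\]

\begin{theorem}\label{thmplane}
A solution $u$ of \eqref{P} is unstable if
\[
\mathbf{(C0)}\quad\oint_{\p\Omega}|x|^2\,\cB(u)\,ds<0
\qquad\text{and}\qquad
\mathbf{(C1)}\quad\alpha+\kappa\geq\frac{2x\cdot\nu}{|x|^2}\ \text{ on }\p\Omega .
\]
\end{theorem}

The quantity $|x|^2\kappa-2x\cdot\nu$ is the boundary curvature of the image of $\Omega$ under the inversion $x\mapsto x/|x|^2$.

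\begin{exe}\label{crescent}
Let $\Omega_\varepsilon$ be the inverted image of the ellipse $x_1^2+\varepsilon^{-2}(x_2-1)^2<1$, where $0<\varepsilon<1$. Then $\kappa>2x\cdot\nu/|x|^2$ on $\p\Omega_\varepsilon$. As $\varepsilon\to0$ the domain shrinks to a half circle, so we may fix $\varepsilon$ such that it is not star-shaped. Given any $\alpha\in\R$, the crescent $\delta\Omega_\varepsilon$ satisfies $\mathbf{(C1)}$ for all small $\delta>0$, whereas $\alpha+\min\kappa\to-\infty$ as $\delta\to0$.
\end{exe}

\section{Geometric tools}\label{tools}

\subsection{Notation and known formulas}
In this section and the next we allow a nonlinear boundary condition, as in \cite{DPV1}:
\begin{equation}\label{Ph}
\Delta u+f(u)=0\ \text{ in }\Omega,\qquad\p_\nu u+h(u)=0\ \text{ on }\p\Omega,\qquad f,h\in C^1(\R).
\end{equation}
Accordingly $\alpha$ is replaced by $h'(u)$ in \eqref{Q}, and
\[
\cB(u)=h'(u)h(u)^2+h(u)f(u)+(m-1)Hh(u)^2 .
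\]
We keep the sign convention of \cite{BMMP}, namely $\sff(X,Y)=-g(\nabla_X\nu,Y)$, so that the $\kappa_i$ are the eigenvalues of $-\sff$. The metric, gradient and Laplacian of $\p\Omega$ are written $\widetilde g$, $\tn$, $\widetilde\Delta$.

For a solution of \eqref{Ph}, Bochner's formula reads
\begin{equation}\label{bochner}
\tfrac12\Delta|\nabla u|^2=|\Hess u|^2+\Ric(\nabla u,\nabla u)-f'(u)|\nabla u|^2 .
\end{equation}
Differentiation of the boundary condition along a vector $X$ tangent to $\p\Omega$ gives
\begin{equation}\label{mixed}
\Hess u(\nu,X)=\sff(X,\tn u)-h'(u)\,g(X,\tn u).
\end{equation}
From $\Delta u=\widetilde\Delta u-(m-1)H\p_\nu u+\Hess u(\nu,\nu)$ we get $\Hess u(\nu,\nu)=-f(u)-\widetilde\Delta u-(m-1)Hh(u)$. Inserting both relations into $\frac12\p_\nu|\nabla u|^2=\Hess u(\nu,\tn u)-h(u)\Hess u(\nu,\nu)$, we recover the following identity of \cite{BMMP}, \cite{DPV1}:
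\begin{equation}\label{bdry}
\tfrac12\p_\nu|\nabla u|^2+h'(u)|\nabla u|^2=\sff(\tn u,\tn u)+h(u)\widetilde\Delta u+\cB(u)\quad\text{on }\p\Omega .
\end{equation}

Let $d$ be the distance from $\p\Omega$ in $\overline\Omega$. We use two standard facts, see \cite{MM}. First, $d$ is smooth outside the cut locus, which is a compact subset of $\Omega$ of measure zero. Second, $d$ is locally semiconcave in $\Omega$: in local coordinates it is the sum of a concave and a smooth function.

\subsection{A modified Ricci tensor}
A pair $(\rho,Z)$ is called \emph{admissible} if $\rho\in C^1(\overline\Omega)$ is positive, and $Z$ is either a $C^1$ vector field on $\overline\Omega$ or has the form $Z=-c(d)\nabla d$ with $c\geq0$ of class $C^1$. We set $P=\nabla\log\rho$ and define, almost everywhere in $\Omega$, the quadratic form
\begin{equation}\label{R}
\begin{split}
\cR(X,X)={}&\Ric(X,X)-g(\nabla_XZ,X)-g(P,X)g(Z,X)-\frac{m-2}4\,g(Z,X)^2\\
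&+\Big(\diver Z+g(P,Z)-\frac{|P|^2+|Z|^2}4\Big)|X|^2 .
\end{split}
\end{equation}
For $\rho=1$ and $Z=0$ this is the Ricci tensor.

\subsection{A decomposition theorem for the Hessian}
Given $u\in C^2(\overline\Omega)$, put
\[
w=|\nabla u|,\qquad W=w^2Z-g(Z,\nabla u)\nabla u .
\]
Thus $W$ is $w^2$ times the part of $Z$ tangent to the level sets of $u$. At a point where $w>0$, choose an orthonormal basis with $e_m=\nabla u/w$. Denote by $u_{ij}$, $Z_i$, $P_i$ the components of $\Hess u$, $Z$, $P$, and set
\begin{equation}\label{D}
\cD=\sum_{i,j<m}\Big(u_{ij}-\frac w2Z_m\delta_{ij}\Big)^2+\sum_{i<m}\Big(u_{im}+\frac w2Z_i\Big)^2 .
\end{equation}
Where $w=0$ we set $\cD=0$.

\begin{theorem}\label{decomp}
Let $(\rho,Z)$ be admissible and $u\in C^2(\overline\Omega)$. Then, almost everywhere in $\Omega$,
\begin{equation}\label{identity}
|\Hess u|^2-|\nabla w|^2+\Ric(\nabla u,\nabla u)-\frac{|P|^2}4w^2=\cD+\cR(\nabla u,\nabla u)-\frac1\rho\diver(\rho W).
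\end{equation}
Moreover the pointwise divergence of $\rho W$ is integrable, and
\begin{equation}\label{flux}
\int_\Omega\diver(\rho W)\,d\mu\leq\int_{\p\Omega}\rho\Big(g(Z,\nu)|\tn u|^2-\p_\nu u\;g(Z,\tn u)\Big)d\sigma .
\end{equation}
\end{theorem}

\begin{proof}
Almost everywhere on $\{w=0\}$ both $\Hess u$ and $\nabla w$ vanish, and then so does every term of \eqref{identity}. Consider a point where $w>0$ and $Z$ is differentiable. There $\nabla w$ has components $u_{1m},\dots,u_{mm}$, so that
\[
|\Hess u|^2-|\nabla w|^2=\sum_{i,j<m}u_{ij}^2+\sum_{i<m}u_{im}^2 .
\]
In the expression
\[
L:=\Hess u(\nabla u,Z)-g(Z,\nabla u)\Delta u=w\sum_{i<m}\big(u_{im}Z_i-u_{ii}Z_m\big)
\]
the entry $u_{mm}$ has cancelled. Expanding the squares in \eqref{D} we find
\[
\cD=|\Hess u|^2-|\nabla w|^2+L+\frac{w^2}4\big(|Z|^2+(m-2)Z_m^2\big),
\]
while differentiation of $\rho W$ gives
\[
\frac1\rho\diver(\rho W)=L+w^2\big(\diver Z-g(\nabla_{e_m}Z,e_m)+g(P,Z)-P_mZ_m\big).
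\]
Eliminating $L$ proves \eqref{identity}.

The right-hand side of \eqref{flux} is the flux of $\rho W$ through $\p\Omega$, so equality holds if $Z$ is of class $C^1$. If $Z=-c(d)\nabla d$, then $\rho W=-A\nabla d$, where $A=\rho\,c(d)(w^2\,\mathrm{Id}-\nabla u\otimes\nabla u)$ is Lipschitz, symmetric and nonnegative. By semiconcavity, the distributional Hessian of $d$ is a measure with nonpositive singular part. Hence the distributional divergence of $\rho W$ is the sum of the pointwise divergence and a nonnegative singular measure. Since $\rho W$ is $C^1$ near $\p\Omega$, this sum is a finite measure whose total mass is the flux. This gives \eqref{flux}.
\end{proof}

\section{The instability criterion on Riemannian manifolds}\label{general}

We begin with an inequality that requires no geometric assumption.

\begin{proposition}\label{key}
Let $u$ solve \eqref{Ph} and let $(\rho,Z)$ be admissible. Then
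\begin{equation}\label{keyineq}
\begin{split}
Q\big(\sqrt\rho\,|\nabla u|\big)\leq{}&-\int_\Omega\rho\,\big(\cD+\cR(\nabla u,\nabla u)\big)\,d\mu+\int_{\p\Omega}\rho\,\cB(u)\,d\sigma\\
&+\int_{\p\Omega}\rho\Big[\sff(\tn u,\tn u)+\big(g(Z,\nu)-h'(u)\big)|\tn u|^2+h(u)\,g(Z-P,\tn u)\Big]d\sigma .
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
The function $\phi=\sqrt\rho\,w$ is Lipschitz, and
\[
|\nabla\phi|^2=\rho|\nabla w|^2+\tfrac12g(\nabla\rho,\nabla w^2)+\tfrac14\rho|P|^2w^2 .
\]
Integrate the middle term by parts and use \eqref{bochner} and \eqref{bdry}. The result is
\begin{align*}
Q(\phi)={}&-\int_\Omega\rho\Big(|\Hess u|^2-|\nabla w|^2+\Ric(\nabla u,\nabla u)-\frac{|P|^2}4w^2\Big)d\mu\\
&+\int_{\p\Omega}\rho\Big(\sff(\tn u,\tn u)+h(u)\widetilde\Delta u+\cB(u)\Big)d\sigma .
\end{align*}
To the first integral we apply Theorem \ref{decomp}, with $\p_\nu u=-h(u)$. In the second we substitute
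\[
\int_{\p\Omega}\rho\,h(u)\widetilde\Delta u\,d\sigma=-\int_{\p\Omega}\rho\Big(h'(u)|\tn u|^2+h(u)\,g(P,\tn u)\Big)d\sigma .
\]
This yields \eqref{keyineq}.
\end{proof}

The following is the main theorem of the paper.

\begin{theorem}\label{main}
Let $u$ solve \eqref{Ph}. Suppose that some admissible pair $(\rho,Z)$ satisfies
\begin{itemize}
\item[\textbf{(H1)}] $\cR\geq0$ almost everywhere in $\Omega$;
\item[\textbf{(H2)}] $\kappa_i+h'(u)\geq g(Z,\nu)$ on $\p\Omega$, for $i=1,\dots,m-1$;
\item[\textbf{(H3)}] $Z-\nabla\log\rho$ is normal to $\p\Omega$, or else $h\equiv0$.
\end{itemize}
If $\int_{\p\Omega}\rho\,\cB(u)\,d\sigma<0$, then $u$ is unstable.
\end{theorem}

\begin{proof}
By (H1) the first term on the right of \eqref{keyineq} is nonpositive. By (H2) and (H3) so is the last one. Hence $Q(\sqrt\rho\,|\nabla u|)<0$.
\end{proof}

The case of a vanishing boundary integral includes the Neumann problem and needs a further argument.

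\begin{theorem}\label{border}
Let $u$ be a nonconstant solution of \eqref{Ph}. Assume \textup{(H1)--(H3)} and $\int_{\p\Omega}\rho\,\cB(u)\,d\sigma\leq0$. Then $\lambda_1\leq0$. If $\lambda_1=0$, then $\sqrt\rho\,|\nabla u|$ is a first eigenfunction, it is positive on $\overline\Omega$, and $\cD=0$ almost everywhere. Moreover $u$ is unstable in each of the following cases:
\begin{itemize}
\item[(i)] $h$ is nondecreasing, for instance $h(u)=\alpha u$ with $\alpha\geq0$;
\item[(ii)] $h(u)$ does not change sign on $\p\Omega$;
\item[(iii)] $\cR$ is positive definite on a set of positive measure;
\item[(iv)] $\rho=1$, $Z=0$, and $\overline\Omega$ is not isometric to a product $N\times[0,\ell]$.
\end{itemize}
\end{theorem}

\begin{proof}
The function $\phi=\sqrt\rho\,w$ is not identically zero, and $Q(\phi)\leq0$ by \eqref{keyineq}. Thus $\lambda_1\leq0$. Suppose that $\lambda_1=0$. Then $Q(\phi)=0$, so $\cD=\cR(\nabla u,\nabla u)=0$ almost everywhere, and $\phi$ is a weak solution of
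\[
\Delta\phi+f'(u)\phi=0\ \text{ in }\Omega,\qquad\p_\nu\phi+h'(u)\phi=0\ \text{ on }\p\Omega .
\]
Take a constant $a>\max|f'(u)|+\max|h'(u)|$ and a nonzero $\psi\in C_c^\infty(\Omega)$ with $0\leq\psi\leq(a+f'(u))\phi$. The solution of $-\Delta v+av=\psi$, $\p_\nu v+av=0$ is smooth, and it is positive on $\overline\Omega$ by the strong maximum principle and Hopf's lemma. As $\phi$ is a weak supersolution of this coercive problem, $\phi\geq v>0$.

Hence $u$ has no critical point in $\overline\Omega$, which excludes (iii). The maximum of $u$ is then attained at a boundary point with $\p_\nu u>0$, and the minimum at a boundary point with $\p_\nu u<0$. So $h(\max u)<0<h(\min u)$, which excludes (i) and (ii).

Finally let $\rho=1$, $Z=0$, and put $n=\nabla u/w$. The equality $\cD=0$ means that $\Hess u=\xi\,n\otimes n$ for some function $\xi$. Therefore $\nabla w=\xi n$ and $n$ is parallel. With $\theta=g(n,\nu)$, the boundary conditions for $w$ and $u$ are
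\[
\xi\theta+h'(u)w=0,\qquad w\theta+h(u)=0 .
\]
Differentiating the second along $\p\Omega$ and using the first, we get $\tn\theta=0$. Each component of $\p\Omega$ contains a point where $\tn u=0$, so $\theta=\pm1$ on $\p\Omega$. Along the integral curves of $n$ the function $u$ grows at a rate at least $\min w>0$. Each curve therefore runs from a point $y\in N:=\{\theta=-1\}$ to $\{\theta=1\}$ in a finite time $\ell(y)$. Since $n$ is parallel, its flow identifies $\overline\Omega$ isometrically with the region $\{0\leq t\leq\ell(y)\}$ in the product $N\times\R$. The manifold $N$ is connected because $\Omega$ is, and $\ell$ is constant because $n=\p_t$ is normal to its graph. This excludes (iv).
\end{proof}

\begin{rem}\label{compare}
For $\rho=1$, $Z=0$ and $h(u)=\alpha u$, Theorems \ref{main} and \ref{border} contain Theorems 4.4 and 4.5 of \cite{BMMP}. No sign condition on $u$ is needed, in agreement with \cite{DPV1}. Indeed, on a product $\kappa_i=0$, so (H2) gives $\alpha\geq0$ and (i) applies.

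For general $h$, case (iv) is the classification theorem of \cite{DPV1}, except that products are set aside. This exception is not stated there, but it cannot be omitted. On $N\times(0,1)$, with $N$ closed and $\Ric_N\geq0$, the function $u(y,t)=t$ solves \eqref{Ph} with $f=0$ and $h(u)=\cos\pi u$. On the boundary $h'(u)=\cB(u)=0$, and $\lambda_1=0$.
\end{rem}

\begin{rem}
For problem \eqref{P}, conditions (H1)--(H3) involve neither $f$ nor $u$. Once they are verified, every stable solution for every nonlinearity satisfies $\int_{\p\Omega}\rho\,\cB(u)\,d\sigma\geq0$.
\end{rem}

\section{Manifolds with curvature bounded from below}\label{negative}

We return to problem \eqref{P}. Write $K$ for the sectional curvature and assume that in $\Omega$
\begin{equation}\label{curv}
\Ric(X,X)\geq-(m-1),\qquad\Ric(X,X)-K(X,Y)\geq-(m-2)\qquad\text{for all orthonormal }X,Y .
\end{equation}
Both inequalities hold if $K\geq-1$. A lower bound $-k^2$ is reduced to this one by scaling, which divides $\kappa_i$ and $\alpha$ by $k$.

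\subsection{Instability}
Define
\[
\gamma_m(r)=2\tanh\frac r2\quad(m\geq4,\ 0\leq r\leq\infty),\qquad
\gamma_m(r)=2\tan\frac r2\quad\Big(m=2,3,\ 0\leq r\leq\frac\pi2\Big),
\]
with the conventions $\tanh\infty=\coth\infty=1$ and $\gamma_m'(\infty)=0$.

\begin{theorem}\label{neg}
Assume \eqref{curv}. Suppose that for some $R>0$ in the domain of $\gamma_m$
\begin{equation}\label{conv}
\kappa_i\geq\coth R\qquad\text{and}\qquad\kappa_i+\alpha\geq\gamma_m(R)\qquad\text{on }\p\Omega .
\end{equation}
Then every nonconstant solution of \eqref{P} with $\int_{\p\Omega}\cB(u)\,d\sigma\leq0$ is unstable.
\end{theorem}

\begin{proof}
\emph{Step 1: comparison.} Follow a unit speed geodesic that leaves $\p\Omega$ in the direction $-\nu$, before its cut point. Along it the operator $S=-\Hess d$ on $(\nabla d)^\perp$ satisfies $S(0)=-\sff$ and the Riccati equation. That is, $S(E,E)'=|SE|^2+K(\nabla d,E)$ for every parallel unit field $E\perp\nabla d$.

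Let $E_1,\dots,E_j$ be orthonormal fields of this kind, with $j=m-1$ or $j=m-2\geq1$. By \eqref{curv} and the Cauchy--Schwarz inequality, $y=\frac1j\sum_i S(E_i,E_i)$ satisfies $y'\geq y^2-1$ and $y(0)\geq\coth R$. Hence $t<R$ and $y(t)\geq\coth(R-t)$. It follows that $r:=R-d$ is nonnegative on $\overline\Omega$. Outside the cut locus $r>0$, and for every unit vector $E\perp\nabla d$
\begin{equation}\label{traces}
\tr S\geq(m-1)\coth r,\qquad\tr S-S(E,E)\geq(m-2)\coth r .
\end{equation}

\emph{Step 2: the admissible pair.} Take $\rho=1$ and $Z=-c\nabla d$, where $c=\gamma_m(r)$, and write $\dot c=\gamma_m'(r)$. On $\p\Omega$ we have $Z=\gamma_m(R)\nu$, so (H2) and (H3) hold. For a unit vector $X=a\nabla d+bE$, with $E$ as above,
\[
\diver Z=\dot c+c\tr S,\qquad g(\nabla_XZ,X)=a^2\dot c+b^2c\,S(E,E).
\]
Consequently
\[
\cR(X,X)=\Ric(X,X)+a^2\Big(c\tr S-\frac{m-1}4c^2\Big)+b^2\Big(\dot c+c\big(\tr S-S(E,E)\big)-\frac{c^2}4\Big).
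\]
By \eqref{curv} and \eqref{traces} this is at least $(m-1)a^2I_1+b^2I_2$, where
\begin{align*}
I_1&=c\coth r-1-\frac{c^2}4=\Big(\frac c2-\tanh\frac r2\Big)\Big(\coth\frac r2-\frac c2\Big),\\
I_2&=\dot c-1-\frac{c^2}4+(m-2)(c\coth r-1).
\end{align*}
If $m\geq4$, then $I_1=0$ and $\dot c=1-c^2/4$, so $I_2=(m-4)c^2/4\geq0$. If $m=2,3$, then $\tanh\frac r2\leq\frac c2\leq1$, so $I_1\geq0$. In this case $\dot c=1+c^2/4$, so $I_2=(m-2)(I_1+c^2/4)\geq0$. Thus (H1) holds, and $\lambda_1\leq0$ by Theorem \ref{border}.

\emph{Step 3: the case $\lambda_1=0$ does not occur.} Otherwise, by Theorem \ref{border}, $w>0$ on $\overline\Omega$ and $\p_\nu w=-\alpha w$. By continuity $\cD=0$ on $\p\Omega$. With $n=\nabla u/w$, this says that
\begin{equation}\label{hess}
\Hess u=\xi\,n\otimes n+\frac w2\big(g(Z,n)\,g-Z\otimes n-n\otimes Z\big)
\end{equation}
for some function $\xi$. Since $Z=c\nu$ on $\p\Omega$, the vector $\nabla_\nu\nabla u$ is a multiple of $n$. Its component along $n$ is $\p_\nu w$, so $\nabla_\nu\nabla u=-\alpha\nabla u$. Now \eqref{mixed} gives $\sff(\cdot,\tn u)=0$, and $\tn u=0$ because $\kappa_i>0$.

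The restriction of $\Hess u$ to $T\p\Omega$ is therefore $-(\p_\nu u)\sff$. By \eqref{hess} it also equals $\frac c2(\p_\nu u)\widetilde g$. As $\p_\nu u\neq0$, we get $\kappa_i=\gamma_m(R)/2$, and \eqref{conv} forces $\alpha>0$. This contradicts Theorem \ref{border}(i).
\end{proof}

\begin{corollary}\label{constants}
Assume \eqref{curv}. The conclusion of Theorem \ref{neg} holds in each of the following cases:
\begin{itemize}
\item[(a)] $\min\{\kappa_i,\kappa_i+\alpha\}\geq5/4$;
\item[(b)] $m\geq4$ and $\min\{\kappa_i,\kappa_i+\alpha\}\geq2/\sqrt3$;
\item[(c)] $m\geq4$, $\alpha\geq1$ and $\kappa_i\geq1$.
\end{itemize}
\end{corollary}

\begin{proof}
For (a) take $R=\log3$; then $\coth R=5/4$ and $\gamma_m(R)<2\tan(0.55)<5/4$. For (b) take $\tanh(R/2)=1/\sqrt3$; then $\coth R=\gamma_m(R)=2/\sqrt3$. For (c) take $R=\infty$.
\end{proof}

\subsection{Existence of patterns}
No lower bound on $\kappa_i$ smaller than $1$ can suffice, whatever the value of $\alpha$. Let $N$ be a closed connected hyperbolic manifold of dimension $m-1$, or a circle if $m=2$. The metric $dt^2+\cosh^2t\,g_N$ on $\R\times N$ has $K\equiv-1$. The boundary of $\Omega_T=(-T,T)\times N$ has $\kappa_i=\tanh T$, which tends to $1$ as $T\to\infty$.

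\begin{theorem}\label{neck}
For every $T>0$ and $\alpha\in\R$ there is $f\in C^\infty(\R)$ such that \eqref{P} has a nonconstant asymptotically stable solution $u$ in $\Omega_T$. If $\alpha\neq0$, then in addition $\cB(u)<0$ at every point of $\p\Omega_T$.
\end{theorem}

As in \cite{Y}, \cite{BPT} and \cite[Theorem 5.3]{BMMP}, we construct the derivative of $u$ first and $f$ afterwards. Here $\alpha$ is prescribed, while in \cite{BMMP} it is a negative number produced by the construction.

\begin{proof}
Put $J=\cosh^{m-1}t$, $q=(J'/J)'>0$ and $I=[T/3,2T/3]$. Let $\chi\geq0$ be a smooth function on $[0,T]$ that vanishes exactly on $I$ and equals $1$ near $0$ and $T$. For $s>0$ define
\begin{align*}
a_s&=\min\Big\{\int_0^T\big(\phi'^2+s\chi\phi^2\big)J\,dt+\alpha J(T)\phi(T)^2\Big\},\\
b_s&=\min\Big\{\int_0^T\big(\phi'^2+(s\chi-q)\phi^2\big)J\,dt+(\alpha+1)J(T)\phi(T)^2\ :\ \phi(0)=0\Big\},
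\end{align*}
where $\phi\in H^1(0,T)$ and $\int_0^T\phi^2J\,dt=1$. If $\alpha=0$, we also require $\phi(T)=0$ in the second problem.

Let $a_\infty$ be the first Dirichlet eigenvalue of $-J^{-1}(J\phi')'$ on $I$. Testing with its eigenfunction gives $a_s\leq a_\infty$ and $b_s\leq a_\infty-\min_Iq$. By the trace inequality, the minimizers for $a_s$ are bounded in $H^1$, and $s\int\chi\phi^2J\,dt$ is bounded along them. As $s\to\infty$, they converge along subsequences, weakly and uniformly, to normalized functions vanishing outside $I$. Hence $a_s\to a_\infty$. We fix $s$ with $a_s>b_s$ and set $V=b_s-s\chi$.

Let $v$ be the minimizer for $b_s$ that is positive in $(0,T)$. Its equation can be written as
\[
\Big(\frac{(Jv)'}J\Big)'=-Vv .
\]
Choose a primitive $u$ of $v$ with $v(T)+\alpha u(T)=0$; if $\alpha=0$, any primitive will do. Since $u$ is strictly increasing, the formula $f(u(t))=-(Jv)'/J$ defines $f$ on $[u(0),u(T)]$, and $f'(u(t))=V(t)$. As $V$ is constant near $0$ and $T$, the function $f$ is affine near both end points and extends smoothly to $\R$.

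The even extension of $u$ solves \eqref{P} in $\Omega_T$. The even extension of the positive minimizer for $a_s$ is a positive eigenfunction of the linearized problem, with eigenvalue $a_s-b_s$. Hence $\lambda_1=a_s-b_s>0$. If $\alpha\neq0$, then $v'(T)=-(\alpha+1)v(T)$, so $v(T)\neq0$. By \eqref{bdry},
\[
\cB(u)=v(T)\big(v'(T)+\alpha v(T)\big)=-v(T)^2<0 .\qedhere
\]
\end{proof}

\section{Further examples: the model spaces}\label{examples}

\subsection{Euclidean space and the sphere}
Let $\rho$ be smooth and $Z=\nabla\log\rho$. Then (H3) holds automatically, and \eqref{R} gives
\begin{equation}\label{gradient}
\begin{split}
\rho\,\cR&=\rho\Ric+(\Delta\rho)g-\Hess\rho-\frac{|\nabla\rho|^2}{2\rho}\,g-\frac{m-2}{4\rho}\,d\rho\otimes d\rho\\
&\geq\rho\Ric+(\Delta\rho)g-\Hess\rho-\frac{m|\nabla\rho|^2}{4\rho}\,g .
\end{split}
\end{equation}

\begin{theorem}\label{flat}
Let either $M=\R^m$ and $\rho=a|x-x_0|^2+b$ with $a,b\geq0$, or $M=\mathbb S^m\subset\R^{m+1}$ and $\rho=1-x\cdot e$ with $|e|\leq1$. Assume that $\rho>0$ on $\overline\Omega$ and that
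\begin{equation}\label{confconv}
\kappa_i+\alpha\geq\p_\nu\log\rho\quad\text{on }\p\Omega .
\end{equation}
Then every solution of \eqref{P} with $\int_{\p\Omega}\rho\,\cB(u)\,d\sigma<0$ is unstable. If $\alpha\geq0$, so is every nonconstant solution for which this integral vanishes.
\end{theorem}

\begin{proof}
Condition \eqref{confconv} is (H2), so by Theorems \ref{main} and \ref{border} only (H1) has to be checked. In $\R^m$ we have $\Hess\rho=2ag$ and $|\nabla\rho|^2\leq4a\rho$, so \eqref{gradient} gives $\rho\,\cR\geq(m-2)ag\geq0$. On $\mathbb S^m$ we have $\Hess\rho=(1-\rho)g$ and $|\nabla\rho|^2=|e|^2-(1-\rho)^2\leq\rho(2-\rho)$. Therefore
\[
\rho\,\cR\geq\Big(m-1-\frac m4(2-\rho)\Big)g=\Big(\frac{m-2}2+\frac m4\rho\Big)g>0 .\qedhere
\]
\end{proof}

\begin{corollary}\label{moebius}
Let $D\subset\R^m$ be a smooth bounded convex domain. Let $\Omega$ be either a bounded domain of $\R^m$ that a M\"obius transformation maps onto $D$, or a domain of $\mathbb S^m$ that a stereographic projection maps onto $D$. If $\alpha\geq0$, then every nonconstant solution of \eqref{P} with $\cB(u)\leq0$ on $\p\Omega$ is unstable. In particular, for $\alpha=0$ every stable solution is constant.
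\end{corollary}

\begin{proof}
The Euclidean metric of $D$ pulls back to $\rho^{-2}g$. In the first case $\rho$ is constant or equals $a|x-x_0|^2$ with $x_0\notin\overline\Omega$. In the second $\rho=1-x\cdot e$, where $e\notin\overline\Omega$ is the pole of the projection. The principal curvatures of $\p\Omega$ in the metric $\rho^{-2}g$ are $\rho\kappa_i-\p_\nu\rho$. They are nonnegative, so \eqref{confconv} holds.
\end{proof}

\subsection{Hyperbolic space}
For the Neumann problem in $\mathbb H^m$ the threshold $1$ is reached in every dimension. A smooth bounded domain is \emph{horoconvex} if each of its boundary points lies on the boundary of a horoball containing the domain. This implies $\kappa_i\geq1$. The converse also holds \cite{Cu}, but the proof does not use it. Killing fields were applied to stable solutions in horoconvex domains by Grossi and Provenzano \cite{GP}, who counted critical points for the Dirichlet problem in $\mathbb H^2$. The argument below is different: it maximizes over the Killing fields.

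\begin{theorem}\label{horo}
Let $\Omega\subset\mathbb H^m$ be horoconvex and let $\alpha=0$. Then every stable solution of \eqref{P} is constant.
\end{theorem}

\begin{proof}
Suppose that $u$ is nonconstant and $\lambda_1\geq0$. The first eigenfunction $\varphi$ lies in $W^{2,q}(\Omega)$ for all $q<\infty$ and is positive on $\overline\Omega$. A Killing field $X$ commutes with $\Delta$, so $\Delta(Xu)+f'(u)Xu=0$. Hence $\psi_X=Xu/\varphi\in C^1(\overline\Omega)$ is a strong solution of
\begin{equation}\label{psi}
\Delta\psi_X+2g(\nabla\log\varphi,\nabla\psi_X)-\lambda_1\psi_X=0 .
\end{equation}
By the Neumann condition a maximum point of $u$ is a critical point, so every $\psi_X$ vanishes somewhere in $\overline\Omega$.

The Killing fields with $|X|\leq1$ on $\overline\Omega$ form a compact set $\mathcal K$. Let $(X,p)$ maximize $\psi_X(p)$ over $\mathcal K\times\overline\Omega$. The maximum is positive, because Killing fields span every tangent space. Thus $\psi_X$ is nonconstant, and $p\in\p\Omega$ by the strong maximum principle. The unit vector $\tau=\nabla u(p)/|\nabla u(p)|$ is tangent to $\p\Omega$.

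Choose the upper half-space model so that $p=(0,\dots,0,1)$, $\overline\Omega\subset\{x_m\geq1\}$ and $\tau=\p_{x_1}$. Then $\nu(p)=-\p_{x_m}$. The Killing field $Y=\p_{x_1}$ has length $1/x_m$, so $Y\in\mathcal K$. Moreover $Yu(p)=|\nabla u(p)|\geq Xu(p)$, so $(Y,p)$ is also a maximizer. Hopf's lemma for \eqref{psi} and $\p_\nu\varphi=0$ now give $\p_\nu(Yu)(p)>0$. On the other hand, by \eqref{mixed}, at $p$ we have
\[
\p_\nu(Yu)=\Hess u(\nu,\tau)+|\nabla u|\,g(\nabla_\nu Y,Y)
=|\nabla u|\Big(\sff(\tau,\tau)+\tfrac12\p_\nu x_m^{-2}\Big)=|\nabla u|\big(\sff(\tau,\tau)+1\big)\leq0 .
\]
This is a contradiction.
\end{proof}

The domains of Theorem \ref{neck} do not lie in $\mathbb H^m$, so the sharpness of Theorem \ref{horo} needs its own example. We adapt Matano's dumbbell construction \cite{M}.

\begin{theorem}\label{dumbbell}
For every $T>0$ there is a smooth bounded convex domain $\Omega\subset\mathbb H^m$ with $\kappa_i\geq\tanh T$ in which \eqref{P}, with $\alpha=0$ and $f(u)=2u(1-u^2)$, has a nonconstant stable solution.
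\end{theorem}

\begin{proof}
For $v\in H^1(U)\cap L^4(U)$ write $\mathcal E(v,U)=\int_U\big(|\nabla v|^2+(1-v^2)^2\big)d\mu$.

\emph{Step 1: an energy barrier.} Let $\beta(R)$ be the infimum of $\mathcal E(v,B_R)$ among functions with zero mean on the boundary of a ball $B_R$. We claim that $\beta(R)\to\infty$ as $R\to\infty$.

Let $G(t)=\int_0^t|1-z^2|\,dz$. There is $\delta>0$ such that
\begin{equation}\label{sphere}
\int_{\mathbb S^{m-1}}\Big(|\nabla G(y)|+\tfrac12(1-y^2)^2\Big)\geq\delta
\end{equation}
for all $y\in H^1\cap L^4$ with mean in $[-\frac12,\frac12]$. Indeed, suppose that the integral tends to zero along a sequence $y_j$ of such functions. The sequence is bounded in $L^4$, and by Poincar\'e's inequality a subsequence of $G(y_j)$ tends almost everywhere to a constant. Then $y_j$ tends to a constant almost everywhere and in $L^1$. By Fatou's lemma the constant is $\pm1$, which contradicts the bound on the mean.

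Use polar coordinates $(r,\vartheta)$ in $B_R$, with $R\geq2$. If $r\geq1$, then $\Lambda=\sinh r\geq1$, and
\[
\Lambda^{m-1}\big(\Lambda^{-2}|\nabla_\vartheta v|^2+(1-v^2)^2\big)\geq\Lambda^{-1}|\nabla_\vartheta v|^2+\Lambda(1-v^2)^2\geq|\nabla_\vartheta G(v)|+\tfrac12(1-v^2)^2 .
\]
Let $\bar v(r)$ be the spherical mean of a function $v$ with $\bar v(R)=0$. If $|\bar v|\leq\frac12$ on $[R/2,R]$, then $\mathcal E(v,B_R)\geq\delta R/2$ by \eqref{sphere}. Otherwise the Cauchy--Schwarz inequality gives
\[
\frac14\leq\Big(\int_{R/2}^R|\bar v'|\,dr\Big)^2\leq\frac{\mathcal E(v,B_R)}{|\mathbb S^{m-1}|}\int_{R/2}^\infty\sinh^{1-m}r\,dr .
\]
In both cases the lower bound for $\mathcal E(v,B_R)$ tends to infinity with $R$.

\emph{Step 2: the domain.} We work in the Klein model $\{x=(x_1,x'):|x|<1\}$, where hyperbolic and Euclidean convexity agree. The signed distance $s$ from $\{x_1=0\}$ is given by $\sinh s=x_1/\sqrt{1-|x|^2}$. On the convex set $C_\infty=\{|x'|\leq\frac12\}$ we have $(1-|x|^2)\cosh^2s=1-|x'|^2\geq\frac34$. Hence $C_\infty\cap\{|s|\leq T+1\}$ is compact. Let $V_0$ be the volume of its $T$-neighbourhood, and fix $R$ with $\beta(R)>2V_0$.

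The half-spaces $\{\pm x_1>\sqrt3/2\}$ lie in the interior of $C_\infty$, and $\pm s>1$ on them. Choose in them closed hyperbolic balls $B_\pm$ of radius $R$. Then choose a smooth compact convex body $C$ with $B_+\cup B_-\subset C\subset C_\infty$. Let $\Omega$ be the open $T$-neighbourhood of $C$. It is smooth and convex. Its principal curvatures are
\[
\frac{\kappa+\tanh T}{1+\kappa\tanh T}\geq\tanh T,
\]
where $\kappa\geq0$ runs over those of $\p C$. The volume of $\Omega\cap\{|s|\leq1\}$ is at most $V_0$. So $v_0=\max\{-1,\min\{1,s\}\}$ satisfies $\mathcal E(v_0,\Omega)\leq2V_0$.

\emph{Step 3: the solution.} By the direct method, $\mathcal E(\cdot,\Omega)$ has a minimizer $u$ under the weakly closed constraints $\int_{\p B_+}v\geq0\geq\int_{\p B_-}v$. Since $v_0$ is a competitor, $\mathcal E(u,\Omega)<\beta(R)$, so neither integral vanishes for $u$. Thus $u$ is nonconstant and is an unconstrained local minimizer. It solves \eqref{P} weakly. Testing with $(u-1)_+$ and $(u+1)_-$ shows that $|u|\leq1$, so $u$ is smooth on $\overline\Omega$. Its second variation is nonnegative, that is $\lambda_1\geq0$.
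\end{proof}

\end{document}
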